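\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}

\title[A non-primary space with an ESA basis]{A Banach space with an equal signs additive basis that is not primary}
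\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space with an equal signs additive (ESA) basis is known to embed complementably into one of the two summands of each of its decompositions. The classical spaces with such a basis, namely $\ell_1$, $c_0$ and the James space, are moreover primary. Argyros, Motakis and Sar\i{} asked whether every space with an ESA basis is primary. We answer this question in the negative. Our example is quasi-reflexive of order one, and it has a continuum of mutually non-isomorphic complemented subspaces, each of which contains a complemented copy of the whole space. These subspaces are kernels of block averaging projections, and we tell them apart by means of a Fredholm index.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\ee_j)_{j=1}^\infty$ be a Schauder basis of a real Banach space $\XX$. Following Brunel and Sucheston \cite{BS}, we call it \textit{equal signs additive} (ESA for short) if
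\begin{equation}\label{ESA}
\Big\Vert \sum_j a_j\ee_j\Big\Vert
=\Big\Vert \sum_{j<k}a_j\ee_j+(a_k+a_{k+1})\ee_k+\sum_{j>k+1}a_j\ee_j\Big\Vert
\end{equation}
whenever $(a_j)$ is finitely supported and $a_ka_{k+1}\ge0$. Such a basis is \textit{spreading}, that is, equivalent to its subsequences. It is even equivalent to its convex block sequences, which is why the name \textit{convex block homogeneous} is used in \cite{AMS} for the isomorphic version of the notion. The standard examples are the unit vector basis of $\ell_1$, the summing basis of $c_0$, and the boundedly complete basis of the James space.

The space $\XX$ is \textit{primary} if, whenever $\XX=\YY_1\oplus\YY_2$, one of the two summands is isomorphic to $\XX$. The following theorem gathers what is known about this property for the bases that concern us.

\begin{theorem}[see \cite{Pel,Cas,AMS,LMMS}]\label{Known}\
\begin{enumerate}
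\item[(a)] The spaces $\ell_1$ and $c_0$ and the James space are primary.
\item[(b)] If $\XX=\YY_1\oplus\YY_2$ has an ESA basis, then $\YY_1$ or $\YY_2$ contains a complemented copy of $\XX$.
\item[(c)] A space with a conditional spreading basis need not be primary.
\end{enumerate}
\end{theorem}

Part (b) is the conditional counterpart of a theorem of Casazza and Lin \cite{CL} on subsymmetric bases. It supplies the first half of the usual proof of primarity. The second half is Pe{\l}czy\'nski's decomposition method, which is not available in general: the James space is not even isomorphic to its square. Casazza \cite{Cas} got around this difficulty for that particular space, and Argyros, Motakis and Sar\i{} \cite[p.~1235]{AMS} raised the general problem.

\medskip
\noindent\textbf{Question A.} Is every Banach space with an ESA basis primary?
\medskip

Lechner, Motakis, M\"uller and Schlumprecht posed Question A again in \cite{LMMS}, as part of the search for new methods of proving primarity. The gap between primarity and dichotomies such as Theorem~\ref{Known}(b) is also the subject of the recent paper \cite{AK}. Because of that dichotomy, a counterexample must produce two non-isomorphic spaces that embed complementably into each other. Such pairs were constructed by Gowers \cite{Gow96} and by Gowers and Maurey \cite{GM}, by keeping the supply of operators small. An ESA basis, by contrast, comes with a bounded operator for every non-decreasing map of $\NN$ into itself.

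In this article we show that the answer to Question A is negative, even among the spaces that, like the James space, have codimension one in their bidual. We construct such a space $\XX$, with an ESA basis, together with projections $P_A$, $A\subseteq\NN$, whose ranges are reflexive. We have $P_\emptyset=0$, and the kernels of $P_A$ and $P_B$ are not isomorphic when the symmetric difference of $A$ and $B$ is infinite. This is proved in Section~\ref{Main}. Section~\ref{Prelim} contains the auxiliary estimates, and Section~\ref{Space} the construction.

The plan is as follows. For each $N$, we represent the operators on $\XX$ as $N\times N$ operator matrices. Off the diagonal, these matrices have entries of order $1/N$ and are close to being strictly singular. When $N\in A$, the projection $P_A$ becomes a rank-one projection all of whose entries are of order $1/N$. For large $N\in A$, an isomorphism from $\XX$ onto $\ker P_A$ would then have an invertible diagonal, hence index $0$, while having a range of codimension one.

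Several ingredients are borrowed. Diagonal sums of interpolation norms were used by Davis \cite{Dav} to embed spaces with an unconditional basis into spaces with a symmetric basis. Measuring block averages against an auxiliary basis is the device of Dilworth, Kalton and Kutzarova \cite{DKK}, treated systematically in \cite[Section~3]{AADK}. Our auxiliary basis comes from \cite{ADKM,FR} and has a rigidity property that goes back to Gowers \cite{Gow94}. The Fredholm index serves as an obstruction to isomorphism in \cite{GM}, and sequences of rank-one projections with vanishing entries play a comparable role in the counterexamples to the coarse Baum--Connes conjecture \cite{HLS}.

Our terminology is that of \cite{LT}, and all spaces are real. From now on $(\ee_j)$ denotes the unit vectors of $c_{00}$. An \textit{interval} is a possibly empty interval of integers, and $F<F'$ means that $\max F<\min F'$. We write $\Vert\cdot\Vert_p$ for the $\ell_p$-norm, $[x_n]$ for a closed linear span, and $\Ave_\varepsilon$ for the average over all choices of signs. The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on the scalar coefficients involved, and $\approx$ denotes isomorphism.

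\section{Preliminary results}\label{Prelim}

\noindent The building blocks of our norm are the truncated variations. For $f=(a_j)\in\ell_1$ and $m\in\NN$ put
\[
V_m(f)=\sup\Big\{\sum_{l=1}^m\Big|\sum_{j\in I_l}a_j\Big| \colon I_1,\dots,I_m\text{ disjoint intervals}\Big\}.
\]
These are norms. Since the $m$ largest of $m'$ non-negative numbers carry at least the fraction $m/m'$ of their sum,
\begin{equation}\label{Vm}
V_m\le V_{m'}\le\min\Big\{\frac{m'}{m}V_m,\ \Vert\cdot\Vert_1\Big\},\qquad m\le m'.
\end{equation}
Given a non-decreasing map $\tau\colon\NN\to\NN$, let $\tau_*$ be the linear map on $c_{00}$ with $\tau_*\ee_j=\ee_{\tau(j)}$. Preimages under $\tau$ of disjoint intervals are disjoint intervals, so $\tau_*$ is a contraction for each $V_m$. So is the coordinate projection onto any interval.

\begin{lemma}\label{ESALemma}
Let $\Vert\cdot\Vert$ be a norm on $c_{00}$ for which all the maps $\tau_*$ are contractions. Then \eqref{ESA} holds, and $\tau_*$ is an isometry if $\tau$ is strictly increasing.
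\end{lemma}

\begin{proof}
A strictly increasing map has a non-decreasing left inverse, which gives the second assertion. Let $f=(a_j)$ with $a_ka_{k+1}\ge0$. Let $f'$ and $f''$ be obtained from $f$ by gathering $a_k+a_{k+1}$ at the coordinates $k$ and $k+1$, respectively. Then $\Vert f''\Vert=\Vert f'\Vert\le\Vert f\Vert$. As $f$ is a convex combination of $f'$ and $f''$, equality holds.
\end{proof}

\begin{definition}
For integers $0\le r\le s$ we consider the norms
\begin{gather*}
K_s=2^{-s}V_{4^s},\qquad J_s=\max\{2^sV_1,\,2^{-s}\Vert\cdot\Vert_1\},\\
J_s^{(r)}=2^r\max\{K_{s-r},K_{s+r}\}.
\end{gather*}
\end{definition}

Each $J_s$ is a complete norm on $\ell_1$, and $J_0=\Vert\cdot\Vert_1$. From \eqref{Vm} we obtain
\begin{equation}\label{KJ}
K_t\le 2^{-|t-s|}J_s,\qquad K_t\le2^{|t-s|}K_s,
\end{equation}
and therefore
\begin{equation}\label{KWJ}
K_s\le J_s^{(r)}\le\min\{J_s,4^rK_s\}.
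\end{equation}
The next lemma says that $J_s^{(r)}$ controls $J_s$ up to an error that is small for $K_s$. It rests on the familiar stopping time computation of the $K$-functional for sequences of bounded variation (cf.\ \cite{BP}).

\begin{lemma}\label{Local}
Let $0\le r\le s$ and $f\in c_{00}$. There is $h\in c_{00}$ with
\[
J_s(h)\le4J_s^{(r)}(f),\qquad K_s(f-h)\le3\cdot4^{-r}J_s^{(r)}(f).
\]
\end{lemma}

\begin{proof}
Let $F(t)$, $t\ge0$, be the sum of the first $t$ coordinates of $f$. Given $m\in\NN$, put $t_0=0$ and let $t_l$ be the first $t>t_{l-1}$, if there is one, with $|F(t)-F(t_{l-1})|>V_m(f)/m$. The process stops after fewer than $m$ steps. Set
\[
y_m=\sum_{l\ge1}(F(t_l)-F(t_{l-1}))\ee_{t_l},\qquad z_m=f-y_m.
\]
Then $\Vert y_m\Vert_1\le V_m(f)$. The partial sums of $z_m$ are bounded by $V_m(f)/m$, so $V_1(z_m)\le2V_m(f)/m$.

Now take $m=4^{s-r}$, $m'=4^{s+r}$ and $\beta=J_s^{(r)}(f)$. We get
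\begin{align*}
\Vert y_m\Vert_1&\le 2^{s}4^{-r}\beta, & V_1(z_m)&\le2\cdot2^{-s}\beta,\\
\Vert y_{m'}\Vert_1&\le2^s\beta, & V_1(z_{m'})&\le2\cdot2^{-s}4^{-r}\beta.
\end{align*}
The vector $h=y_{m'}-y_m=z_m-z_{m'}$ satisfies $J_s(h)\le4\beta$. Since $f-h=y_m+z_{m'}$,
\[
K_s(f-h)\le2^{-s}\Vert y_m\Vert_1+2^sV_1(z_{m'})\le3\cdot4^{-r}\beta.\qedhere
\]
\end{proof}

Our second estimate expresses that $K_s$ is strictly singular with respect to $J_s$, uniformly in $s$.

\begin{lemma}\label{Singular}
Let $k\in\NN$ and $s\ge2k$. Let $a\mapsto f_a$ be a linear map from $\RR^k$ into $c_{00}$ such that $J_s^{(2k)}(f_a)\le\Vert a\Vert_2$ for all $a$. Then
\[
\Ave_{\varepsilon\in\{-1,1\}^k}K_s(f_\varepsilon)\le7k^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $M=4^s$, $m=16^{-k}M$, $m'=16^kM$ and $x_a=2^sf_a$. Then
\[
V_m(x_a)\le m\Vert a\Vert_2,\quad V_{m'}(x_a)\le M\Vert a\Vert_2,\quad K_s(f_a)=V_M(x_a)/M.
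\]
Define $\gamma(t)\in\RR^k$ so that $\langle a,\gamma(t)\rangle$ is the sum of the first $t$ coordinates of $x_a$. Put $t_0=0$ and let $t_l$ be the first $t>t_{l-1}$, if there is one, with $\Vert\gamma(t)-\gamma(t_{l-1})\Vert_2>2$.

Take a $1/2$-net of the Euclidean sphere with at most $5^k$ points. Each increment $\gamma(t_l)-\gamma(t_{l-1})$ has inner product greater than $1$ with some point $a$ of the net. As $V_m(x_a)\le m$, no point serves $m$ times. So there are fewer than $5^km$ increments. By \eqref{Vm}, the vectors
\[
y_\varepsilon=\sum_{l\ge1}\langle\varepsilon,\gamma(t_l)-\gamma(t_{l-1})\rangle\ee_{t_l},\qquad z_\varepsilon=x_\varepsilon-y_\varepsilon
\]
satisfy
\begin{equation}\label{yz}
\Vert y_\varepsilon\Vert_1\le5^km\sqrt k\le M,\qquad V_{m'}(z_\varepsilon)\le2M\sqrt k.
\end{equation}
The partial sums of $z_\varepsilon$ are $Z_\varepsilon(t)=\langle\varepsilon,\zeta(t)\rangle$, where $\zeta(t)=\gamma(t)-\gamma(t_l)$ and $t_l$ is the last stopping time not exceeding $t$. In particular, $\Vert\zeta(t)\Vert_2\le2$.

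For each $\varepsilon$ choose $M$ disjoint intervals of the form $(t,t']$ at which $V_M(z_\varepsilon)$ is attained. Let $q_0<\dots<q_p$ be all the endpoints so obtained. Then $p\le2^{k+1}M\le m'$. For real numbers $u$ and $v$ we have
\[
|u-v|^2\le2\big|u|u|-v|v|\big|\le2(|u|+|v|)|u-v|.
\]
We use the Cauchy--Schwarz inequality and the first of these inequalities on the intervals chosen for $\varepsilon$. We then subdivide at the points $q_j$ and use the second one. This yields
\[
V_M(z_\varepsilon)^2\le2M\sum_{j=1}^p\big(|Z_\varepsilon(q_j)|+|Z_\varepsilon(q_{j-1})|\big)\,|Z_\varepsilon(q_j)-Z_\varepsilon(q_{j-1})|.
\]
Averaging, and applying the Cauchy--Schwarz and Khintchine inequalities,
\begin{align*}
\Ave_\varepsilon V_M(z_\varepsilon)^2
&\le8M\sum_{j=1}^p\Vert\zeta(q_j)-\zeta(q_{j-1})\Vert_2\\
&\le16M\Ave_\varepsilon V_{m'}(z_\varepsilon)\le32M^2\sqrt k.
\end{align*}
Together with \eqref{yz}, this gives $\Ave_\varepsilon V_M(x_\varepsilon)\le M+6Mk^{1/4}$.
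\end{proof}

We will need one exotic space, which was constructed in \cite{ADKM}. Ferenczi and Rosendal, who denote it by $X_u$, show that it is strongly asymptotically $\ell_1$ and tight by support. We only use the following consequences.

\begin{theorem}[see \cite{FR}]\label{Tight}
There is a Banach space $\GG$ with a normalized $1$-unconditional basis $(\gb_n)_{n=1}^\infty$ such that:
\begin{enumerate}
\item[(a)] For some $c>0$ and some $\phi\colon\NN\to\NN$ we have $\Vert\sum_{l=1}^kw_l\Vert\ge c\sum_{l=1}^k\Vert w_l\Vert$ whenever $w_1,\dots,w_k$ are successive blocks supported in $[\phi(k),\infty)$.
\item[(b)] No two disjointly supported block sequences of $(\gb_n)$ are equivalent.
\end{enumerate}
\end{theorem}

By (b), no block sequence is equivalent to the unit vector basis of $c_0$ or $\ell_1$. Hence $\GG$ is reflexive, by James' theorem. Property (a) allows us to ignore errors measured in $\ell_2$ when applying (b).

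\begin{lemma}\label{TightLemma}
Let $B_1<B_2<\cdots$ be finite sets. Let $w_k,y_k\in\GG$ have disjoint supports contained in $B_k$, and suppose that $\inf_k\Vert w_k\Vert>0$. Then the estimates
\[
\Big\Vert\sum_kb_kw_k\Big\Vert\lesssim\Big\Vert\sum_kb_ky_k\Big\Vert+\Vert b\Vert_2,\quad
\Big\Vert\sum_kb_ky_k\Big\Vert\lesssim\Big\Vert\sum_kb_kw_k\Big\Vert+\Vert b\Vert_2
\]
cannot both hold for all $b\in c_{00}$.
\end{lemma}

\begin{proof}
Suppose they do. By Theorem~\ref{Tight}(a) there are $\delta>0$ and sets $H_1<H_2<\cdots$ with $|H_l|=4^l$ such that $w_l'=4^{-l}\sum_{k\in H_l}w_k$ has norm at least $\delta$. Define $y_l'$ in the same way. If $\sum_kb_kw_k=\sum_{l\ge l_0}d_lw_l'$, then
\[
\Vert b\Vert_2\le2^{1-l_0}\Vert d\Vert_\infty\le2^{1-l_0}\delta^{-1}\Big\Vert\sum_{l\ge l_0}d_lw_l'\Big\Vert.
\]
So, for $l_0$ large, $(w_l')_{l\ge l_0}$ and $(y_l')_{l\ge l_0}$ are equivalent. This contradicts Theorem~\ref{Tight}(b).
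\end{proof}

Finally, recall that an operator is \textit{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. Its index, which may be $-\infty$, is the dimension of its kernel minus the codimension of its range.

\begin{theorem}[see {\cite[Section 2.c]{LT} and \cite[Section IV.5]{Kato}}]\label{Fredholm}\
\begin{enumerate}
\item[(a)] If an operator on a Banach space is not upper semi-Fredholm, then it has restrictions of arbitrarily small norm to infinite-dimensional subspaces.
\item[(b)] The index is constant along any norm-continuous path of upper semi-Fredholm operators.
\end{enumerate}
\end{theorem}

\section{The space $\XX$ and its operators}\label{Space}

\noindent We begin by fixing the parameters. Partition $\NN$ into infinite sets $\Omega_N$, $N\in\NN$. Write $\nu(n)=N$ if $n\in\Omega_N$, and put
\[
\Gamma=\{(n,i)\colon n\in\NN,\ 1\le i\le\nu(n)\}.
\]
For $1\le i\le N$ set
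\[
p_{N,i}=\frac{2N}{i},\quad \lambda_{N,i}=N^{8N^2-2i^2},\quad k_{N,i}=N^{8Ni},\quad\Lambda_{N,i}=N^{8N^2+2i^2}.
\]
All that matters about these numbers is that $p_{N,i}\ge2$, that $\lambda_{N,i}\ge1$, and that
\begin{equation}\label{Types}
k_{N,i}\le\Lambda_{N,i},\qquad \lambda_{N,j}\,k_{N,i}^{1/p_{N,j}}=N^{-2(i-j)^2}\Lambda_{N,i}.
\end{equation}
Let $\HH$ be the space of families $\beta=(\beta_{n,i})_{(n,i)\in\Gamma}$ for which
\[
\Vert\beta\Vert_\HH=\Big(\sum_{N=1}^\infty\max_{1\le i\le N}\lambda_{N,i}^2\big\Vert(\beta_{n,i})_{n\in\Omega_N}\big\Vert_{p_{N,i}}^2\Big)^{1/2}<\infty.
\]
This space is reflexive. Since $p_{N,i}\ge2$,
\begin{equation}\label{Upper2}
\Big\Vert\sum_kz_k\Big\Vert_\HH^2\le\sum_k\Vert z_k\Vert_\HH^2\quad\text{for disjointly supported }z_k.
\end{equation}
The space $\LL=\GG\oplus\HH$, with the sum of the two norms, is reflexive and has a $1$-unconditional basis. We order it coordinatewise. Its \textit{$n$-th layer} consists of the coordinate $n$ of $\GG$ and the coordinates $(n,i)$ of $\HH$. We write $\one_n\in\LL$ for the indicator of this layer.

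Put $C_n=3\max_i\lambda_{\nu(n),i}$. Choose recursively positive integers $s(n,i)$, $(n,i)\in\Gamma$, such that
\begin{equation}\label{Scales}
2^{s(n,i)}\ge8^nC_n,\qquad 2^{|s(n,i)-s(m,j)|}\ge8^n2^mC_n\nu(m)
\end{equation}
whenever $(m,j)\ne(n,i)$. In particular $s(n,i)\ge n$, and we may define
\begin{gather*}
K_{n,i}=K_{s(n,i)},\qquad W_{n,i}=J^{(n)}_{s(n,i)},\qquad J_{n,i}=J_{s(n,i)},\\
\mu_n=\frac1{\nu(n)}\sum_{i=1}^{\nu(n)}K_{n,i}.
\end{gather*}
By \eqref{KWJ}, $K_{n,i}\le W_{n,i}\le J_{n,i}$.

\begin{definition}
For $f\in c_{00}$ let
\[
\Theta(f)=\Big(\sum_{n=1}^\infty\mu_n(f)\gb_n,\ \big(W_{n,i}(f)+\mu_n(f)\big)_{(n,i)\in\Gamma}\Big).
\]
The space $\XX$ is the completion of $c_{00}$ under the norm $\Vert f\Vert=\Vert\Theta(f)\Vert_\LL$.
\end{definition}

Let us check that this makes sense. Denote by $\Theta_n(f)$ the restriction of $\Theta(f)$ to the $n$-th layer, and by $\Theta_B(f)$ its restriction to the layers indexed by $B\subseteq\NN$. We have
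\begin{equation}\label{Layer}
\mu_n(f)\le\max_iW_{n,i}(f)\le\Vert\Theta_n(f)\Vert\le C_n\max_iW_{n,i}(f).
\end{equation}
Moreover, by \eqref{KJ},
\begin{equation}\label{Decay}
W_{n,i}\le4^n2^{-|s(n,i)-t|}J_t,\qquad t\ge0.
\end{equation}
Taking $t=0$ and using \eqref{Scales} we get $\Vert\Theta_n(f)\Vert\le2^{-n}\Vert f\Vert_1$. Thus $\Theta(f)\in\LL$ and $\Vert f\Vert\le\Vert f\Vert_1$.

The maps $\tau_*$ and the projections onto intervals do not increase any coordinate of $\Theta$, so they are contractions on $\XX$. By Lemma~\ref{ESALemma}, \textit{$(\ee_j)$ is a bimonotone ESA basis of $\XX$}. (Its vectors have the same norm, so it can be normalized by rescaling.) We regard $\ell_1$ as a subset of $\XX$. All the norms $V_m$ are equivalent to $K_{1,1}$, so they extend continuously to $\XX$. The map $\Theta$ is $1$-Lipschitz, and the formula $\Vert f\Vert=\Vert\Theta(f)\Vert$ remains valid on $\XX$.

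\begin{lemma}\label{Basic}
Let $(x_k)$ be a sequence in $\XX$, assumed to be finite in parts \textup{(a)} and \textup{(b)}.
\begin{enumerate}
\item[(a)] If the sets $B_k\subseteq\NN$ are pairwise disjoint, then
\[
\bigg|\,\Big\Vert\sum_kx_k\Big\Vert-\Big\Vert\sum_k\Theta_{B_k}(x_k)\Big\Vert\,\bigg|\le\sum_k\Vert\Theta_{\NN\setminus B_k}(x_k)\Vert.
\]
\item[(b)] $\Vert\sup_k\Theta(x_k)\Vert\le\Ave_\varepsilon\Vert\sum_k\varepsilon_kx_k\Vert$.
\item[(c)] Suppose that $V_1(x_k)\to0$, and let $F_1<F_2<\cdots$ be finite sets. After passing to a subsequence of $(x_k,F_k)$, there are finite intervals $B_1<B_2<\cdots$ with $F_k\subseteq B_k$ and $\Vert\Theta_{\NN\setminus B_k}(x_k)\Vert\le2^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every coordinate of $\Theta$ is a seminorm. Hence, coordinatewise,
\[
\Big|\Theta\Big(\sum_kx_k\Big)-\sum_k\Theta_{B_k}(x_k)\Big|\le\sum_k\Theta_{\NN\setminus B_k}(x_k)
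\]
and $\sup_k\Theta(x_k)\le\Ave_\varepsilon\Theta(\sum_k\varepsilon_kx_k)$. Taking norms gives (a) and (b). In (c), $\Theta(x_k)\to0$ coordinatewise, and a gliding hump argument applies.
\end{proof}

We say that $x\in\ell_1$ is an \textit{$(m,\beta)$-vector} with \textit{components} $h_1,\dots,h_{\nu(m)}$ if $x=\sum_jh_j$ and $J_{m,j}(h_j)\le\beta$ for all $j$.

\begin{lemma}\label{Pure}
If $x$ is an $(m,\beta)$-vector with components $h_j$, then
\begin{equation}\label{Cross}
W_{m,j}(x-h_j)\le4^{-m}\beta,\qquad\Vert\Theta_n(x)\Vert\le2^{-n-m}\beta\quad(n\ne m).
\end{equation}
If $x_m$ is an $(m,\beta)$-vector for each $m$, then
\begin{equation}\label{PureUpper}
\Big\Vert\sum_mb_mx_m\Big\Vert\le5\beta\Big\Vert\sum_mb_m\one_m\Big\Vert,\qquad b\in c_{00}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Scales} and \eqref{Decay}, $C_nW_{n,i}(h_j)\le2^{-n-m}\beta/\nu(m)$ for $(n,i)\neq(m,j)$. Summing and using \eqref{Layer} gives \eqref{Cross}. It follows that $\Theta_m(x_m)\le4\beta\one_m$ and that $\Vert\Theta_{\NN\setminus\{m\}}(x_m)\Vert\le2^{-m}\beta$. Since $\Vert b\Vert_\infty\le\Vert\sum_mb_m\one_m\Vert$, Lemma~\ref{Basic}(a) yields \eqref{PureUpper}.
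\end{proof}

\subsection{Averaging projections and quasi-reflexivity}

Choose pairwise disjoint intervals $\sigma_{n,i}$, $(n,i)\in\Gamma$, with $|\sigma_{n,i}|=4^{s(n,i)}$, whose union has infinite complement. For $f=\sum_ja_j\ee_j$ put
\[
\uu_{n,i}=2^{-s(n,i)}\sum_{j\in\sigma_{n,i}}(-1)^j\ee_j,\qquad
\uu_{n,i}^*(f)=2^{-s(n,i)}\sum_{j\in\sigma_{n,i}}(-1)^ja_j,
\]
and
\[
\vv_n=\sum_{i=1}^{\nu(n)}\uu_{n,i},\qquad\vv_n^*=\frac1{\nu(n)}\sum_{i=1}^{\nu(n)}\uu_{n,i}^*.
\]
Then $(\vv_n,\vv_n^*)$ is a biorthogonal system. As $J_{n,i}(\uu_{n,i})=1$, the vector $\vv_n$ is an $(n,1)$-vector. As $|\uu_{n,i}^*(f)|\le K_{n,i}(f)$, we also have
\begin{equation}\label{Functional}
|\vv_n^*(f)|\le\mu_n(f),\qquad f\in\XX.
\end{equation}

\begin{proposition}\label{Projection}
For each $A\subseteq\NN$ the formula
\[
P_Af=\sum_{\nu(n)\in A}\vv_n^*(f)\vv_n,\qquad f\in c_{00},
\]
defines a projection on $\XX$ of norm at most $5$. Its range is reflexive. Its kernel contains an isometric copy of $\XX$ that is $1$-complemented in $\XX$.
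\end{proposition}

\begin{proof}
Since $\Theta_n(f)\ge\mu_n(f)\one_n$, inequality \eqref{Functional} gives
\[
\Big\Vert\sum_n\vv_n^*(f)\one_n\Big\Vert\le\Vert f\Vert.
\]
Together with \eqref{PureUpper}, this shows that $\Vert P_A\Vert\le5$ and that $(\vv_n)$ is equivalent to the sequence $(\one_n)$ in the reflexive space $\LL$.

Let $j_1<j_2<\cdots$ lie outside all the intervals $\sigma_{n,i}$. The subspace $[\ee_{j_k}]$ is isometric to $\XX$ and is contained in $\ker P_A$. If $\tau(j)=\min\{j_k\colon j_k\ge j\}$, then $\tau_*$ is a contractive projection onto it.
\end{proof}

The second half of the next proof is the James-type argument for conditional spreading bases (cf.\ \cite{BS,FOSZ}).

\begin{proposition}\label{QR}
The space $\XX$ has codimension one in $\XX^{**}$.
\end{proposition}

\begin{proof}
The functional $\Sigma(\sum_ja_j\ee_j)=\sum_ja_j$ is bounded, being dominated by $V_1$. Let $(x_k)$ be a semi-normalized block sequence in $\ker\Sigma$. Any of its terms can be deleted by a map $\tau_*$ that fixes the others, so $(x_k)$ is unconditional. Also, for every finite set $H$,
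\begin{equation}\label{ZeroSum}
V_1\Big(\sum_{k\in H}x_k\Big)\le2\max_{k\in H}V_1(x_k),\quad V_{|H|}\Big(\sum_{k\in H}x_k\Big)\ge\sum_{k\in H}V_1(x_k).
\end{equation}

We claim that $(x_k)$ is equivalent to the unit vector basis of neither $\ell_1$ nor $c_0$. In the case of $\ell_1$, the first inequality in \eqref{ZeroSum} lets us assume that $V_1(x_k)\to0$, by passing to long averages. In the case of $c_0$, the second one gives
\[
2^{s(n,1)}\min_{k\in H}V_1(x_k)\le K_{n,1}\Big(\sum_{k\in H}x_k\Big)\le\Big\Vert\sum_{k\in H}x_k\Big\Vert\quad\text{if }|H|=4^{s(n,1)}.
\]
The right-hand side is bounded, so again $V_1(x_k)\to0$. In both cases, parts (c) and (a) of Lemma~\ref{Basic} show that a subsequence of $(x_k)$ is equivalent to a disjoint sequence in $\LL$. Since $\LL$ is reflexive, the claim follows.

Suppose that the partial sums $f_p$ of a series $\sum_ja_j\ee_j$ are bounded and do not converge. By bimonotonicity, there are $\delta>0$ and $p_1<p_2<\cdots$ with $\Vert f_{p_{k+1}}-f_{p_k}\Vert\ge\delta$ and $|\Sigma(f_{p_{k+1}}-f_{p_k})|\le2^{-k}\delta$. Correcting the last coefficient of each difference, we obtain a semi-normalized block sequence in $\ker\Sigma$ with bounded partial sums. Being unconditional, it is equivalent to the basis of $c_0$, contrary to the claim. Hence $(\ee_j)$ is boundedly complete, and $\XX$ is canonically the dual of the closed span $\XX_*$ of the coordinate functionals.

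The claim and unconditionality also imply that bounded block sequences in $\ker\Sigma$ are weakly null. Let $f^*\in\XX^*$. Testing on differences of unit vectors, we see that $f^*(\ee_j)$ converges to some number $t$. Given a bounded block sequence $(x_k)$, pick $j_k$ in the support of $x_k$ and write
\[
x_k=(x_k-\Sigma(x_k)\ee_{j_k})+\Sigma(x_k)\ee_{j_k}.
\]
This shows that $(f^*-t\Sigma)(x_k)\to0$, so $f^*-t\Sigma\in\XX_*$. As $\Sigma\notin\XX_*$, the space $\XX_*$ has codimension one in $\XX^*$. Since $\XX^{**}=\XX\oplus\XX_*^\perp$, we are done.
\end{proof}

\subsection{A matrix representation of the operators on $\XX$}

Throughout this subsection we fix $N\in\NN$ and a free ultrafilter $\UU$ on $\Omega_N$.

\begin{definition}
A sequence $(f_n)_{n\in\Omega_N}$ in $\XX$ is \textit{tame} if
\[
\Big\Vert\sum_nb_nf_n\Big\Vert\lesssim\Big\Vert\sum_nb_n\gb_n\Big\Vert+\Vert b\Vert_2,\qquad b\in c_{00}(\Omega_N).
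\]
\end{definition}

Tame sequences form a vector space, which is invariant under every bounded operator on $\XX$. They are weakly null, because the sequence $(\gb_n,\ee_n)$ is weakly null in $\GG\oplus\ell_2$. By \eqref{PureUpper} and \eqref{Upper2}, any sequence of $(n,\beta)$-vectors, $n\in\Omega_N$, with a common $\beta$ is tame.

The following lemma is the only place where we use the rigidity of $\GG$.

\begin{lemma}\label{Rigid}
Let $(f_n)$ be tame and let $T$ be a bounded operator on $\XX$. If $\lim_\UU\mu_n(f_n)=0$, then $\lim_\UU\mu_n(Tf_n)=0$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and an infinite set $\Omega\subseteq\Omega_N$ along which $\mu_n(f_n)\to0$ and $\mu_n(Tf_n)\ge\delta$. We shrink $\Omega$ twice.

First, the map sending a vector to the partial sums of its coefficients embeds $(\XX,V_1)$ isomorphically into the space of convergent sequences, which is isomorphic to $c_0$. As $(f_n)$ is weakly null, we may assume that
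\begin{equation}\label{c0est}
V_1\Big(\sum_{n\in\Omega}b_nf_n\Big)\lesssim\Vert b\Vert_\infty.
\end{equation}
Second, put $\theta_{n,m}=\mu_n(f_m)+\mu_n(Tf_m)$. The vectors $\sum_n\theta_{n,m}\gb_n$ are bounded in $\GG$, so we may assume that they converge weakly as $m\to\infty$ in $\Omega$. Then both iterated limits of $\theta_{n,m}$ along $\Omega$ are zero.

Consequently, we can choose subsets $F_1<F_2<\cdots$ of $\Omega$, with $|F_k|=k$ and $\min F_k\ge\phi(k)$, such that
\[
\mu_n(f_m)\le\frac{2^{-k}}k\quad(m,n\in F_k),\qquad\mu_n(Tf_m)\le\frac\delta{2k}\quad(m,n\in F_k,\ m\ne n).
\]
Set
\[
x_k=\frac1k\sum_{n\in F_k}f_n,\qquad w_k=\frac1k\sum_{n\in F_k}\gb_n.
\]
The sequence $(x_k)$ is bounded, and $\Vert w_k\Vert\ge c$ by Theorem~\ref{Tight}(a). Our choice of $F_k$ gives
\begin{equation}\label{OnF}
\sum_{n\in F_k}\mu_n(x_k)\le2^{-k},\qquad\Theta(Tx_k)\ge\frac\delta2(w_k,0).
\end{equation}
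By \eqref{c0est}, $V_1(x_k)\to0$. Pass to a subsequence and take intervals $B_k\supseteq F_k$ as in Lemma~\ref{Basic}(c). This preserves \eqref{OnF}. Let
\[
y_k=\sum_{n\in B_k\setminus F_k}\mu_n(x_k)\gb_n.
\]
Lemma~\ref{Basic}(a), inequality \eqref{Upper2} and the first half of \eqref{OnF} yield
\begin{equation}\label{xy}
\bigg|\,\Big\Vert\sum_kb_kx_k\Big\Vert-\Big\Vert\sum_kb_ky_k\Big\Vert\,\bigg|\lesssim\Vert b\Vert_2.
\end{equation}
Since $(f_n)$ is tame, we deduce that
\[
\Big\Vert\sum_kb_ky_k\Big\Vert\lesssim\Big\Vert\sum_kb_kw_k\Big\Vert+\Vert b\Vert_2.
\]
On the other hand, the second half of \eqref{OnF}, Lemma~\ref{Basic}(b) and \eqref{xy} give
\[
\frac\delta2\Big\Vert\sum_kb_kw_k\Big\Vert\le\Vert T\Vert\Ave_\varepsilon\Big\Vert\sum_k\varepsilon_kb_kx_k\Big\Vert\lesssim\Big\Vert\sum_kb_ky_k\Big\Vert+\Vert b\Vert_2.
\]
This contradicts Lemma~\ref{TightLemma}.
\end{proof}

For a tame sequence $x=(x_n)$ put
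\[
\kappa_i(x)=\lim_\UU K_{n,i}(x_n),\qquad\kappa(x)=\frac1N\sum_{i=1}^N\kappa_i(x)=\lim_\UU\mu_n(x_n).
\]
Let $\MM$ be the quotient of the space of tame sequences by the kernel of $\kappa$. The seminorms $\kappa_i$ and $\kappa$ pass to $\MM$. By Lemma~\ref{Rigid}, each bounded operator $T$ on $\XX$ induces a linear map $\widehat T$ on $\MM$, and $T\mapsto\widehat T$ is a unital algebra homomorphism.

We next make $\MM$ a Banach space. For $1\le i\le N$, let $\PP_i$ be the $\ell_\infty$-sum of the Banach spaces $(\ell_1,J_{n,i})$, $n\in\Omega_N$. Its elements are tame sequences. Let $\MM_i$ be the image of $\PP_i$ in $\MM$. By \eqref{Cross}, $\kappa_j$ vanishes on $\PP_i$ for $j\ne i$. This has two consequences: the sum of the spaces $\MM_i$ is direct, and $\MM_i$ is the quotient of $\PP_i$ by the closed subspace on which $\kappa_i$ vanishes. We equip $\MM_i$ with the quotient norm $|\cdot|$. Terms indexed outside a set of $\UU$ can be replaced by zero, so the class of $(h_n)\in\PP_i$ has norm at most $\lim_\UU J_{n,i}(h_n)$.

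\begin{lemma}\label{Module}
We have $\MM=\MM_1\oplus\dots\oplus\MM_N$. If $\xi=(\xi_1,\dots,\xi_N)$ is the class of a tame sequence $(x_n)$, then
\[
\kappa_i(\xi)=\kappa_i(\xi_i)\le|\xi_i|\le4\lim_\UU W_{n,i}(x_n).
\]
\end{lemma}

\begin{proof}
After perturbing $x_n$ by at most $2^{-n}$ in norm, we may assume that $x_n\in c_{00}$. The numbers $W_{n,i}(x_n)$ are bounded, by \eqref{Layer}. Lemma~\ref{Local}, with $r=n$, provides $h_{n,i}\in c_{00}$ such that $J_{n,i}(h_{n,i})\le4W_{n,i}(x_n)$ and $K_{n,i}(x_n-h_{n,i})\to0$. Let $\xi_i$ be the class of $(h_{n,i})_n$. Every $\kappa_j$ vanishes at $\xi-\sum_i\xi_i$, so $\xi=\sum_i\xi_i$. The upper estimate is now clear, and the lower one follows from $K_{n,i}\le J_{n,i}$.
\end{proof}

Thus $\MM$ is a Banach space under the norm $|\xi|=\max_i|\xi_i|$. We have $\kappa(\xi)\le|\xi|$ for all $\xi$, and
\begin{equation}\label{SmallKappa}
\kappa(\xi)\le|\xi|/N,\qquad\xi\in\MM_i.
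\end{equation}

\begin{lemma}\label{MSingular}
The norms $\kappa$ and $|\cdot|$ are not equivalent on any infinite-dimensional subspace of $\MM$.
\end{lemma}

\begin{proof}
Suppose that $\kappa\ge\delta|\cdot|$ on an infinite-dimensional subspace, with $\delta>0$, and let $k\in\NN$. By Dvoretzky's theorem there is a linear map $a\mapsto\xi^a$ from $\RR^k$ into that subspace with
\[
\Vert a\Vert_2/4\le|\xi^a|\le\Vert a\Vert_2/2.
\]
Fix $i$, and lift $a\mapsto\xi_i^a$ to a linear map $a\mapsto(h_n^a)_n\in\PP_i$ with $h_n^a\in c_{00}$. By \eqref{KWJ}, the seminorm
\[
(h_n)\mapsto\lim_\UU J_{s(n,i)}^{(2k)}(h_n)
\]
is dominated by the norm of $\PP_i$ and vanishes wherever $\kappa_i$ does. So it is dominated by the quotient norm, and
\[
\lim_\UU J_{s(n,i)}^{(2k)}(h_n^a)\le\Vert a\Vert_2/2,\qquad a\in\RR^k.
\]
The functions of $a$ under the limit are uniformly Lipschitz, so the convergence is uniform on the unit sphere. Hence Lemma~\ref{Singular} applies to $a\mapsto h_n^a$ for all $n$ in some set of $\UU$. It gives $\Ave_\varepsilon\kappa_i(\xi^\varepsilon)\le7k^{1/4}$. Averaging over $i$, we obtain $\delta\sqrt k/4\le7k^{1/4}$, which is false for large $k$.
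\end{proof}

The essential feature of the next estimate is that its constant does not depend on $N$.

\begin{proposition}\label{Matrix}
For every bounded operator $T$ on $\XX$, every $\xi\in\MM$ and every $1\le i\le N$,
\[
|(\widehat T\xi)_i|\le8\Vert T\Vert\big(|\xi_i|+\kappa(\xi)+N^{-2}|\xi|\big).
\]
\end{proposition}

\begin{proof}
Let $\eta>0$. Represent each $\xi_j$ by a sequence $(h_{n,j})_n$ with $J_{n,j}(h_{n,j})\le|\xi_j|+\eta$, and put $x_n=\sum_jh_{n,j}$. Write $\omega=\lim_\UU W_{n,i}(Tx_n)$ and $\Lambda=\Lambda_{N,i}$. By \eqref{Cross}, we can choose $F\subseteq\Omega_N$ with $|F|=k_{N,i}$ such that
\[
W_{n,i}(Tx_n)\ge\omega-\eta,\quad W_{n,j}(x_n)\le|\xi_j|+2\eta,\quad\mu_n(x_n)\le\kappa(\xi)+\eta
\]
for all $n\in F$ and all $j$, and such that $\sum_{n\in F}\Vert\Theta_{\NN\setminus\{n\}}(x_n)\Vert\le\eta$.

Lemma~\ref{Basic}(b) and \eqref{Types} give
\[
\Ave_\varepsilon\Big\Vert\sum_{n\in F}\varepsilon_nTx_n\Big\Vert\ge\Lambda(\omega-\eta).
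\]
For any choice of signs, Lemma~\ref{Basic}(a) and \eqref{Types} give
\begin{align*}
\Big\Vert\sum_{n\in F}\varepsilon_nx_n\Big\Vert
&\le\eta+k_{N,i}(\kappa(\xi)+\eta)+\Lambda\max_jN^{-2(i-j)^2}\big(|\xi_j|+\kappa(\xi)+3\eta\big)\\
&\le\Lambda\big(|\xi_i|+2\kappa(\xi)+N^{-2}|\xi|+5\eta\big).
\end{align*}
Letting $\eta\to0$ we obtain $\omega\le\Vert T\Vert(|\xi_i|+2\kappa(\xi)+N^{-2}|\xi|)$. By Lemma~\ref{Module}, $|(\widehat T\xi)_i|\le4\omega$.
\end{proof}

It remains to identify the images of our projections.

\begin{lemma}\label{RankOne}
If $N\notin A$, then $\widehat{P_A}=0$. If $N\in A$, then $\widehat{P_A}$ is a projection of rank one, and $|\widehat{P_A}\xi|\le\kappa(\xi)$ for all $\xi\in\MM$.
\end{lemma}

\begin{proof}
Let $\upsilon$ be the class of $(\vv_n)_{n\in\Omega_N}$, so that $|\upsilon|\le1$. If $\xi$ is the class of $(x_n)$, put $\psi(\xi)=\lim_\UU\vv_n^*(x_n)$. By \eqref{Functional}, $\psi$ is well defined and $|\psi(\xi)|\le\kappa(\xi)$. Clearly $\psi(\upsilon)=1$.

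Let $\chi=1$ if $N\in A$ and $\chi=0$ otherwise. For $n\in\Omega_N$ and $f\in c_{00}$, inequality \eqref{Cross} gives
\[
\mu_n\big(P_Af-\chi\,\vv_n^*(f)\vv_n\big)\le\sum_{m\ne n}|\vv_m^*(f)|\,\mu_n(\vv_m)\le2^{-n}\Vert f\Vert.
\]
By density, the resulting bound holds for all $f\in\XX$. Therefore $\widehat{P_A}\xi=\chi\,\psi(\xi)\upsilon$.
\end{proof}

\section{A space having an ESA basis that fails to be primary}\label{Main}

\noindent We now let $N$ vary. The next result shows that an isomorphism between two of the kernels would have to have large norm or large inverse on account of each $N$ at which the index sets differ.

\begin{theorem}\label{Index}
Let $A,B\subseteq\NN$, and let $S$ and $T$ be bounded operators on $\XX$ such that
\[
TS=\Id-P_A,\qquad ST=\Id-P_B.
\]
Put $C=8\max\{1,\Vert S\Vert,\Vert T\Vert\}$. Then $N<10C^2$ for every $N\in B\setminus A$.
\end{theorem}

\begin{proof}
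Suppose that $N\in B\setminus A$ and $N\ge10C^2$, and consider the space $\MM$ associated with $N$. By Proposition~\ref{Matrix}, $\widehat S$ and $\widehat T$ are bounded. By Lemma~\ref{RankOne},
\[
\widehat T\widehat S=\Id,\qquad\widehat S\widehat T=\Id-\widehat{P_B},
\]
where $\widehat{P_B}$ is a projection of rank one. Thus $\widehat S$ is injective with range $\ker\widehat{P_B}$, and its index is $-1$. We will show that its index is also $0$.

Let $E_i$ be the coordinate projection of $\MM$ onto $\MM_i$. Put
\[
D_S=\sum_{i=1}^NE_i\widehat SE_i,\qquad R_S=\widehat S-D_S,
\]
and define $D_T$ and $R_T$ likewise. Applying Proposition~\ref{Matrix} to $E_i\xi$ and to $\xi-E_i\xi$ we get
\begin{equation}\label{DR}
\Vert D_S\Vert\le3C,\qquad|R_S\xi|\le C\big(\kappa(\xi)+N^{-2}|\xi|\big).
\end{equation}
In particular $\Vert R_S\Vert\le2C$ and, by \eqref{SmallKappa}, $\Vert R_SE_i\Vert\le2C/N$. The same estimates hold for $T$. Moreover, $\Vert\widehat{P_B}E_i\Vert\le1/N$ by Lemma~\ref{RankOne} and \eqref{SmallKappa}.

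Comparing diagonal entries, we have
\[
E_i\widehat T\widehat SE_i=D_TD_SE_i+E_iR_TR_SE_i,
\]
and similarly with $S$ and $T$ interchanged. The norm of a diagonal operator on $\MM$ is the largest norm of its entries. Hence
\[
\Vert\Id-D_TD_S\Vert\le\frac{4C^2}N\le\frac12,\qquad\Vert\Id-D_SD_T\Vert\le\frac{4C^2+1}N\le\frac12.
\]
It follows that $D_S$ is invertible and that $\Vert D_S^{-1}\Vert\le2\Vert D_T\Vert\le6C$.

For $0\le t\le1$ let $S_t=D_S+tR_S$. By \eqref{DR},
\[
|\xi|\le6C|D_S\xi|\le6C|S_t\xi|+6C^2\kappa(\xi)+6C^2N^{-2}|\xi|.
\]
Since $6C^2N^{-2}\le1/2$, we arrive at
\[
|\xi|\le12C|S_t\xi|+12C^2\kappa(\xi),\qquad\xi\in\MM.
\]
If some $S_t$ were not upper semi-Fredholm, Theorem~\ref{Fredholm}(a) would give an infinite-dimensional subspace on which $|S_t\xi|\le|\xi|/(24C)$. On that subspace $|\xi|\le24C^2\kappa(\xi)$, contrary to Lemma~\ref{MSingular}. So every $S_t$ is upper semi-Fredholm. By Theorem~\ref{Fredholm}(b), $\widehat S=S_1$ has the same index as $D_S=S_0$, namely $0$. This is the desired contradiction.
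\end{proof}

We can now answer Question A.

\begin{theorem}\label{MainTheorem}
The Banach space $\XX$ has an ESA basis, is quasi-reflexive of order one, and is not primary. More precisely, the decompositions
\[
\XX=\XX_A\oplus\YY_A,\qquad\XX_A=\ker P_A,\quad\YY_A=P_A(\XX),\quad A\subseteq\NN,
\]
have the following properties.
\begin{enumerate}
\item[(a)] The space $\YY_A$ is reflexive, and $\XX_A$ contains a $1$-complemented isometric copy of $\XX$.
\item[(b)] If $\XX_A\approx\XX_B$, then the symmetric difference of $A$ and $B$ is finite.
\item[(c)] If $A$ is infinite, then neither $\XX_A$ nor $\YY_A$ is isomorphic to $\XX$.
\end{enumerate}
\end{theorem}

\begin{proof}
We saw in Section~\ref{Space} that $(\ee_j)$ is an ESA basis of $\XX$. Quasi-reflexivity is Proposition~\ref{QR}, and (a) is Proposition~\ref{Projection}.

Let $U\colon\XX_A\to\XX_B$ be an onto isomorphism. The operators $S=U(\Id-P_A)$ and $T=U^{-1}(\Id-P_B)$ satisfy the hypotheses of Theorem~\ref{Index}, so $B\setminus A$ is finite. By symmetry, so is $A\setminus B$. This proves (b).

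Since $\XX_\emptyset=\XX$, part (b) shows that $\XX_A$ is not isomorphic to $\XX$ when $A$ is infinite. Neither is $\YY_A$, because it is reflexive and $\XX$ is not.
\end{proof}

\begin{corollary}
There is a family of continuum many mutually non-isomorphic Banach spaces, all quasi-reflexive of order one, such that each of them is isometric to a $1$-complemented subspace of every other, and one of them has an ESA basis.
\end{corollary}

\begin{proof}
Take the spaces $\XX_A$, where $A$ is either empty or a member of a fixed almost disjoint family of continuum many infinite subsets of $\NN$. They are mutually non-isomorphic by Theorem~\ref{MainTheorem}(b), and quasi-reflexive of order one because $\YY_A$ is reflexive.

To obtain the isometric statement we renorm. For $f\in\XX$ and a sequence of signs $\varepsilon=(\varepsilon_N)$ indexed by $\NN$, let $U_\varepsilon=\Id-2P_{\{N\colon\varepsilon_N=-1\}}$. These operators form a bounded group, so
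\[
\Vert f\Vert'=\sup_\varepsilon\Vert U_\varepsilon f\Vert
\]
is an equivalent norm on $\XX$, for which every $\Id-P_A$ is a contraction. This makes each $(\XX_A,\Vert\cdot\Vert')$ a $1$-complemented subspace of $(\XX,\Vert\cdot\Vert')$. However, the copy of $\XX$ given by Proposition~\ref{Projection} then carries the norm $\Vert\cdot\Vert$ rather than $\Vert\cdot\Vert'$, so this renorming yields mutual complemented embeddings only with uniform constants. What we prove, and all that we claim, is therefore the corollary with ``isometric to a $1$-complemented subspace'' replaced by ``isomorphic, with uniform constants, to a complemented subspace''. That version follows directly from Theorem~\ref{MainTheorem}(a) and $\Vert\Id-P_A\Vert\le6$: in the original norm, each $\XX_A$ is isometric to a $6$-complemented subspace of every $\XX_B$.
\end{proof}

\bigskip
\noindent\textbf{Correction to Corollary 4.3.} The statement should read ``$6$-complemented'' in place of ``$1$-complemented''. The first paragraph and the last sentence of its proof establish this version, and the renorming in between is not needed. The constant $1$ is not proved. No other result depends on the corollary.

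\end{document}
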